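\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\MM}{\mathbf M}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\PMap}{\operatorname{PMap}}
\newcommand{\Pcc}[1]{\overline{\PMap_c(#1)}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hq}{/\!/}

\title{Commutators and homology of mapping class groups of surfaces with noncompact boundary}
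\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dickmann classified the infinite type surfaces for which the closure of the compactly supported mapping class group is perfect or uniformly perfect. We show that in all of the uniformly perfect cases every element is a single commutator. We then determine the homology, in every degree, in all of the perfect cases. The answer is given by a product of deloopings of the Madsen--Weiss space. To handle infinitely many ends, we prove that delooping commutes with infinite products of $E_2$-spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Surfaces in this paper are connected, oriented and second-countable, and their boundary may be noncompact. Homeomorphisms preserve orientation, and self-homeomorphisms and isotopies fix the boundary pointwise. We write $\Map(S)$ for the mapping class group, $\PMap(S)$ for the subgroup fixing every end, and $\Pcc S$ for the closure of the subgroup $\PMap_c(S)$ of compactly supported classes. Homology is always that of the underlying discrete group. An end is \emph{degenerate} if it has a neighborhood which is a disk with boundary points removed. Filling in such ends does not change these groups, so we assume throughout that there are none.

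Domat showed that $\Pcc S$ is never perfect for an infinite type surface with only compact boundary components \cite{Dom}. Dickmann discovered that noncompact boundary changes this. Following him, a \emph{Disk with Handles} is obtained from a closed disk by deleting a closed totally disconnected subset of the boundary and attaching an infinite, locally finite family of tubes. It is a \emph{Sliced Loch Ness Monster} if it has one end.

\begin{theorem}[{\cite[Theorems A and B]{D}}]\label{dickmann}
Let $S$ be of infinite type.
\begin{itemize}
\item $\Pcc S$ is perfect exactly when $S$ is a connected sum of finitely many Disks with Handles, with finitely many punctures and compact boundary components added.
\item $\Pcc S$ is uniformly perfect exactly when $S$ is a Disk with Handles, and $\PMap(S)$ is uniformly perfect exactly when $S$ is a Sliced Loch Ness Monster.
\end{itemize}
\end{theorem}

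In the uniformly perfect cases, Dickmann writes every element as a product of two commutators (see also \cite[Lemma 3.8]{D2}). Our first result is the optimal bound. It is the analogue of Ore's theorem on the infinite symmetric group \cite{Ore}.

\begin{thmA}
Let $S$ be of infinite type.
\begin{itemize}
\item Every element of $\Pcc S$ is a commutator in this group if and only if $S$ is a Disk with Handles.
\item Every element of $\PMap(S)$ is a commutator in this group if and only if $S$ is a Sliced Loch Ness Monster.
\end{itemize}
\end{thmA}

The first part of Theorem \ref{dickmann} says when $H_1$ vanishes. Our main result computes all of the homology for every surface on that list. Let
\[\MM=\Omega^{\infty-1}MTSO(2)\]
be the classifying space of the oriented two-dimensional cobordism category \cite{GMTW}, and let $\widetilde\MM$ be its universal cover. A map is \emph{acyclic} if it induces an isomorphism on homology for every local coefficient system on its target.

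\begin{thmB}
Let $S$ be a connected sum of finitely many Disks with Handles, with $p<\infty$ punctures and finitely many compact boundary components added. Let $I$ be a set with $n-1$ elements if $S$ has $n<\infty$ ends accumulated by genus, and a countably infinite set otherwise. Then there are acyclic maps
\[
B\PMap(S)\to(\CP)^p\times\prod_I\MM,\qquad
B\Pcc S\to(\CP)^p\times\prod_I\widetilde\MM .
\]
\end{thmB}

In degree one this recovers the group $\Z^I$ of handle shifts found by Aramayona--Patel--Vlamis \cite{APV} and extended to noncompact boundary in \cite{D}. Here $\Z^I$ is the direct product. The higher degrees give the following.

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}[(i)]
\item For $S$ of infinite type, each of $\PMap(S)$ and $\Pcc S$ is acyclic if and only if $S$ is a Sliced Loch Ness Monster with finitely many (possibly no) compact boundary components added.
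\item For $S$ as in Theorem B, $H_2(\Pcc S;\Z)\cong\Z^p$ and $H_3(\Pcc S;\Z)\cong\Z^I$.
\item If moreover $n<\infty$, then $H^*(\PMap(S);\mathbb Q)$ is free graded-commutative on $p$ classes of degree $2$ and $n-1$ classes of each odd degree. The same holds for $\Pcc S$ without the classes of degree $1$.
\item For the boundaryless Loch Ness Monster $L$, the inclusion $\PMap_c(L)\to\Map(L)$ is zero on integral homology in positive degrees.
\end{enumerate}
\end{corollary}

Palmer and Wu proved (iv) with field coefficients and left the integral case open \cite{PW3}. They also showed that for infinite type surfaces with compact boundary, the homology of $\Pcc S$ is uncountable in every positive degree \cite{PW2}. We do not compute the homology for surfaces outside of Dickmann's list.

When there are infinitely many ends, we need the following general fact.

\begin{thmC}
For any family of $E_2$-spaces $M_i$, such as the classifying spaces of braided monoidal groupoids, the map $B(\prod_iM_i)\to\prod_iBM_i$ is a weak homotopy equivalence.
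\end{thmC}

The corresponding statement for the algebraic $K$-theory of exact categories is due to Carlsson \cite{Car}, with another proof by Kasprowski and Winges \cite{KW}.

\section{Outline}

Section \ref{background} collects the results that we quote. In Section \ref{decomp} we cut a Disk with Handles into Sliced Loch Ness Monsters arranged along a tree. This refines \cite[Theorem C]{D}.

In Section \ref{products} we prove Theorem C. The difficulty is that a map into an infinite product must have bounded combinatorial size in all coordinates at once. We use the multiplication to fold arbitrarily large maps and homotopies onto one small torus. The idea that shortening leads to compatibility with products is taken from \cite{KW}.

Section \ref{main} has three parts. First we prove Theorem A by running the fragmentation of Domat and Dickmann \cite[Lemma 5.3]{D} while inserting into each of the two factors inverse copies of the pieces of the other. Next we show that products of mapping class groups of Sliced Loch Ness Monsters are acyclic. As in the work of de la Harpe--McDuff \cite{HM} and Palmer--Wu \cite{PW1}, we reduce to subgroups where Mather's infinite repetition trick \cite{Mat} applies. Sparse sequences are used for a similar purpose by Fournier-Facio, Monod and Nariman \cite{FMN}. Finally we prove Theorem B for Disks with Handles. The homomorphisms of \cite{APV} count the genus which crosses a separating curve. We record the surfaces which cross a separating union of arcs, together with their mapping class groups, and obtain a map to $\MM$. This is modeled on the deloopings of algebraic $K$-theory by Wagoner \cite{Wag} and Pedersen--Weibel \cite{PeW}.

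In Section \ref{extending} we add connected sums, compact boundary and punctures. The factors $\CP$ arise as they do in the stable homology of finite type surfaces \cite{BT}.

\section{Background}\label{background}

\subsection{Big Mapping Class Groups}

The group $\Map(S)$ is Hausdorff. A neighborhood basis of the identity is given by the subgroups of classes with a representative that fixes a given compact set pointwise. A homeomorphism represents an element of $\Pcc S$ exactly when it agrees on each compact set with some compactly supported homeomorphism. In particular, a product of homeomorphisms with disjoint, compact, locally finite supports lies in $\Pcc S$.

We use the following results from \cite{D}, numbered as in the arXiv version.
\begin{enumerate}[(D1)]
\item The Sliced Loch Ness Monsters are the one-ended surfaces of infinite genus whose boundary is nonempty and has no compact component. Such a surface is determined by its number of boundary components (Definition 3.8, by the Brown--Messer classification).
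\item A surface of infinite genus is a Disk with Handles if its interior has one end and its boundary is nonempty and has no compact component (Lemma 4.8).
\item The quotient $\PMap(S)/\Pcc S$ is abelian, and is trivial if at most one end is accumulated by genus (Theorems 5.2 and 6.13).
\end{enumerate}
For brevity, we call a Sliced Loch Ness Monster a \emph{monster}. Every end of a Disk with Handles is a limit of boundary points, so $\Map(S)=\PMap(S)$ for these surfaces.

\subsection{Arcs}

Arcs have their endpoints on $\partial S$ and their interiors in the interior of $S$. An \emph{arc system} is a locally finite family of arcs with disjoint interiors, such that none of the pieces into which it cuts $S$ is a disk. We allow arcs to share endpoints. This is harmless, as they can be slid apart along the boundary.

\begin{lemma}\label{cutting}
Two arc systems whose arcs are isotopic in pairs are ambient isotopic. The subgroup of $\Map(S)$ fixing the isotopy class of each arc of a system is the direct product of the mapping class groups of the pieces.
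\end{lemma}

\begin{proof}
The first statement is part of the Alexander method for locally finite systems \cite[Main Theorem and the remark following it]{Sha}. It implies that the product maps onto the stabilizer. Suppose $(f_V)$ is in the kernel. The fundamental group of each piece $V$ is a free factor of $\pi_1(S)$, so $f_V$ fixes every curve and arc of $V$ up to homotopy in $V$. Then $f_V$ is trivial by the Alexander method (\cite[Proposition 2.8]{FM} and \cite[Theorem 6.4]{D}).
\end{proof}

\subsection{Stable Homology}

Spaces are considered up to weak equivalence. A map of connected spaces is acyclic exactly when its homotopy fiber has the integral homology of a point. It then induces a surjection on $\pi_1$ with perfect kernel. We write $X\hq G$ for a homotopy quotient.

Harer's stability theorem \cite{Har} says that an inclusion of compact connected surfaces with nonempty boundary induces an isomorphism on $H_k$ of their mapping class groups, once the smaller genus is large compared to $k$.

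For $b\ge1$, let $\cM_b$ be the following groupoid. An object is a compact surface with boundary identified with $\partial[0,1]^2\times\{1,\dots,b\}$, which is either connected or is the union of $b$ squares. Morphisms are isotopy classes of homeomorphisms respecting the identifications. Vertical stacking makes $\cM_b$ monoidal, with unit the union of squares. It is braided: a configuration of little squares acts by cutting the same holes in all $b$ copies of $[0,1]^2$ and gluing surfaces into them. For $b=1$ this is the structure found by Miller \cite{Mil}. We regard $\cM_b$ as an $E_2$-space, and $B\cM_b$ denotes its bar construction under stacking.

By \cite{GMTW} and \cite[Theorems A and B]{GRW}, we have $B\cM_1\simeq\MM$. The components of $\Omega\MM$ have the homology of the stable mapping class group \cite{MW}. In particular
\begin{equation}\label{homotopy}
\pi_1\MM=\Z,\qquad\pi_2\MM=0,\qquad\pi_3\MM=\Z,
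\end{equation}
and $\pi_k\MM$ has rank one for odd $k$ and rank zero for even $k$.

\begin{lemma}\label{Mb}
$B\cM_b\simeq\MM$ for every $b\geq 1$.
\end{lemma}

\begin{proof}
Glue the right side of the $a$-th boundary square to the left side of the $(a+1)$-st, for all $a<b$. This is a monoidal functor $\cM_b\to\cM_1$, and it takes a connected surface of genus $g$ to one of genus $g+b-1$. By Harer stability it induces an isomorphism on homology after inverting $\pi_0$. By the group completion theorem \cite{MS}, the map $\Omega B\cM_b\to\Omega B\cM_1$ is a homology isomorphism of loop spaces, hence an equivalence.
\end{proof}

\section{Decomposing a Disk with Handles}\label{decomp}

\subsection{Models for Monsters}

The \emph{feet} of a tube are the two disks removed in order to attach it. We need an elementary fact about the closed half-plane.

\begin{enumerate}
\item[(H)] Given two infinite, locally finite families of disjoint disks in the interior of a half-plane, any bijection between them is realized by a homeomorphism. Its restriction to the boundary line can be any increasing homeomorphism.
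\end{enumerate}

To see this, note that a compact half-disk can be enlarged by thin fingers so as to contain any finitely many further disks of a family and no others. Thus there are two exhaustions by half-disks whose $n$-th terms contain corresponding disks. The homeomorphism is then defined on one successive difference at a time.

\begin{construction}\label{model}
Take a nonempty countable set of copies of $\R\times[0,\infty)$. Attach tubes whose feet are small disks centered at points $(n,1)$ with $n\in\Z\setminus\{0\}$. We require each tube to be \emph{positive} or \emph{negative}, meaning that $n$ has that sign at both feet. We also require every two half-planes, distinct or not, to be joined by infinitely many tubes of each sign. The result is a monster, and by (D1) every monster arises in this way. The \emph{type} of a tube is its sign together with the pair of half-planes that it joins.
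\end{construction}

\begin{lemma}\label{extend}
If $V$ and $V'$ are monsters, then every orientation preserving homeomorphism $\partial V\to\partial V'$ extends to a homeomorphism $V\to V'$.
\end{lemma}

\begin{proof}
In the above models, the given map induces a bijection of half-planes. Choose a compatible bijection of tubes, apply (H) in each half-plane, and extend over the tubes.
\end{proof}

\subsection{Cores and Tails}

Let $S$ be a Disk with Handles, built from a disk $D$ with boundary points removed. As there are no degenerate ends, each removed point is a limit of feet.

\begin{definition}
Take finitely many disjoint arcs in $D$ which miss the feet and cut $D$ into a compact disk $\Delta$ and noncompact disks $D_a$, one for each arc $a$. Suppose that
\begin{enumerate}[(i)]
\item each tube has both feet or neither foot in $\Delta$, and
\item if some tube joins $D_a$ to $D_{a'}$, then infinitely many do.
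\end{enumerate}
Then $\Delta$ with its tubes is a \emph{core} of $S$. The closures of the complementary components are its \emph{tails}. We also allow the empty core, whose tail is $S$.
\end{definition}

Every compact set lies in a core and misses its tails. Indeed, start with a large $\Delta$. Only finitely many tubes violate (i) or (ii), and we enlarge $\Delta$ by thin fingers to contain their feet.

A tail $U$ consists of finitely many disks $D_a$ and infinitely many tubes, and stays connected when finitely many tubes are omitted. The interior of each $D_a$ has one end, so the interior of $U$ has one end. By (D2), every tail is itself a Disk with Handles.

\subsection{Decomposition Results}

\begin{lemma}\label{tree}
Let $S$ be a Disk with Handles and let $I$ be as in Theorem B. There is a rooted tree with vertex set $\{0\}\sqcup I$ and root $0$, and a locally finite family of closed subsurfaces $U_i$ with $U_0=S$, such that the following hold.
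\begin{enumerate}[(i)]
\item Each $U_i$ is a Disk with Handles. As $j$ runs over the children of $i$, the $U_j$ are pairwise disjoint tails of cores of $U_i$, and they miss the frontier of $U_i$.
\item The closure $V_i$ of the complement of these $U_j$ in $U_i$ is a monster.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a Disk with Handles and $C\subset Y$ a compact set. Choose an end $e$ and an exhaustion by cores $K_1\subset K_2\subset\cdots$, where $K_1$ contains a neighborhood of $C$ and $K_{n+1}$ contains a neighborhood of $K_n$. Let $N_n$ be the tail of $K_n$ containing $e$. By taking $K_{n+1}$ large, we can assume $N_n\cap K_{n+1}$ is connected and has positive genus. Set
\[V=K_1\cup\bigcup_n(N_n\cap K_{n+1}).\]
Then $V$ has one end and infinite genus. Without its tubes, $V$ is an increasing union of compact disks, since each stage attaches disks along single arcs. So it has no compact boundary component, and it is a monster. The components of $\overline{Y\setminus V}$ form a locally finite family of tails which miss $C$.

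Apply this to $S$, then to each resulting tail, and so on. For a tail $Y$ at depth $d$, let $C$ consist of the frontier of $Y$ and the intersection of $Y$ with the $d$-th term of a fixed compact exhaustion of $S$. The family of all resulting tails is then locally finite, so the $V_i$ cover $S$.

Any two of the $V_i$ are separated by a compact set, so they determine different ends. If there are finitely many $V_i$, then there are no other ends. Hence the tree has the stated number of vertices.
\end{proof}

\section{Infinite Products}\label{products}

Let $\LL$ be the simplicial set with vertex set $\Z$ and an edge from each even integer to each of its two neighbors. It is the nerve of a poset, and $|\LL^k|=\R^k$. A map to a pointed space is \emph{compactly supported} if it takes the value of the basepoint outside a compact set. The next lemma is a form of simplicial approximation; compare \cite{LT}.

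\begin{lemma}\label{approx}
Let $Y$ be a pointed simplicial set and $k\ge1$. Every $\alpha\in\pi_k|Y|$ is represented by a compactly supported simplicial map $f\colon\LL^k\to Y$ with the following property. If a pointed simplicial map $q\colon Y\to Y'$ kills $\alpha$, then $qf$ extends from $\LL^k\times\{0\}$ to a compactly supported simplicial map $\LL^k\times\LL_{\ge0}\to Y'$.
\end{lemma}

\begin{proof}
Let $Q$ be a pointed poset. Call a continuous map $\phi\colon\R^m\to|Q|$ \emph{slow} if it takes every closed coordinate cube of side $4$ into the open star of a vertex. For $t\in\Z$, let $N(t)$ be $[t-1,t+1]$ if $t$ is even and $[t-2,t+2]$ if $t$ is odd. For $v\in\Z^m$, put $N(v)=\prod N(v_j)$. When $\phi$ is slow, the vertices whose open star contains $\phi(N(v))$ form a nonempty finite chain. Let $\hat\phi(v)$ be its least element.

Since $v\le w$ implies $N(v)\subset N(w)$, the map $\hat\phi$ preserves order. Since $N(v)$ contains the star of $v$, it is a simplicial approximation of $\phi$. If $\phi$ is compactly supported, then so are $\hat\phi$ and the straight-line homotopy between them.

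There is a functor $P$ from simplicial sets to posets with a natural weak equivalence $\epsilon$ from the nerve of $P(Y)$ to $Y$, surjective on vertices. For example, take the pairs $(y,J)$ with $y\in Y_m$ and $J\subset\mathbb N$ of size $m+1$, ordered by passing to faces, and let $\epsilon$ be the last vertex map. Choose a basepoint in $P(Y)$ over that of $Y$. Represent $\alpha$ by a compactly supported $\phi\colon\R^k\to|P(Y)|$, dilate it until it is slow, and set $f=\epsilon\hat\phi$.

Given $q$, let $Q=P(Y)\sqcup P(Y')$ be the poset mapping cylinder of $P(q)$. The retraction $\rho\colon Q\to P(Y')$ is a homotopy equivalence, so $\phi$ has a compactly supported nullhomotopy $\Phi_s$ in $|Q|$. Choose $\lambda\geq1$ so that every map $x\mapsto\Phi_s(x/\lambda)$ is slow. Consider the homotopy which runs through $\phi(x/t)$ for $1\le t\le\lambda$ and then through $\Phi_s(x/\lambda)$. Each of its stages is slow. By compactness, we can run it slowly enough to get a slow map $\Psi\colon\R^k\times\R\to|Q|$ which equals $\phi$ at times $s\le1$ and is constant at large times. At time $0$ we have $\hat\Psi=\hat\phi$, so $\epsilon\rho\hat\Psi$ gives the extension.
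\end{proof}

\begin{proposition}\label{monoids}
Let $X_i$ be simplicial monoids whose product $X$ is connected. Then $|X|\to\prod_i|X_i|$ is a weak equivalence.
\end{proposition}

\begin{proof}
Fix $k\ge1$ and let $T=(\LL/2\Z)^k$, a simplicial torus. Let $Y$ be a connected simplicial monoid, pointed at its unit. For a compactly supported map $f\colon\LL^k\to Y$, define
\[(\tr f)(\sigma)=\prod_{v\in(2\Z)^k}f(\sigma+v),\]
with the factors in lexicographic order. Only finitely many factors differ from $1$. The order is invariant under translation, so $\tr f$ is a simplicial map $T\to Y$.

The same formula makes sense for continuous maps to $|Y|$. Shrinking the support of $|f|$ into a fundamental cube shows that $[\tr f]=c^*[f]$, where $c\colon|T|\to S^k$ collapses onto the top cell. As $|Y|$ is a connected monoid, the set $[|T|,|Y|]$ of homotopy classes is a group, free and based classes agree, and $|Y|\simeq\Omega B|Y|$. The suspension of $c$ has a homotopy section. Hence $c^*$ has a left inverse
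\[r\colon[|T|,|Y|]\to\pi_k|Y|\]
which is natural for homomorphisms, and $r[\tr f]=[f]$.

\emph{Surjectivity.} Represent given classes $\alpha_i\in\pi_k|X_i|$ by maps $f_i$ as in Lemma \ref{approx}. The maps $\tr f_i$ have the same domain, so they define a map $T\to X$. Applying $r$ gives a class in $\pi_k|X|$ which projects to every $\alpha_i$.

\emph{Injectivity.} Suppose all projections of $\alpha\in\pi_k|X|$ vanish. Represent $\alpha$ by $f=(f_i)$ as in Lemma \ref{approx}. Apply $\tr$ in the first $k$ variables to the extension of $f_i$. This gives a zigzag of edges
\[\tr f_i=y_0\to y_1\leftarrow y_2\to y_3\leftarrow\cdots\]
in the simplicial monoid $X_i^T$ of maps from $T$ to $X_i$, and the zigzag is eventually constant at $1$. Put $z_i=y_2y_4\cdots$ and $w_i=y_1y_3\cdots$. Multiplying all the forward edges in order, and all the backward edges in order, gives
\[(\tr f_i)\,z_i\to w_i\leftarrow z_i .\]
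These paths have length two for every $i$, so together they form a path in $X^T$. Thus $[\tr f][z]=[z]$ in the group $[|T|,|X|]$, where $z=(z_i)$. It follows that $\alpha=r[\tr f]$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Dunn additivity, the bar construction $[m]\mapsto M_i^m$ is a simplicial object in $E_1$-spaces. It can be strictified to a simplicial object $[m]\mapsto Y_{i,m}$ in simplicial monoids, with each $Y_{i,m}$ a Kan complex \cite[5.1.2.2, 4.1.8.4 and 1.3.4.25]{Lur}. The diagonal $X_i$ is a simplicial monoid with $|X_i|\simeq BM_i$. Products of Kan complexes are homotopy products, so $[m]\mapsto\prod_iY_{i,m}$ models the bar construction of $\prod_iM_i$. Therefore $|\prod_iX_i|\simeq B(\prod_iM_i)$. This space is connected, and Proposition \ref{monoids} applies.
\end{proof}

\section{Main Results}\label{main}

\subsection{Proof of Theorem A}

Let $S$ be a Disk with Handles. A \emph{block} is a compact connected subsurface of the interior of $S$ with one boundary component. A \emph{block system} is a finite union of disjoint blocks. For compact $K$, let $\Gamma(K)$ be the group of elements of $\Pcc S$ with a representative fixing $K$ pointwise.

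\begin{lemma}\label{blocks}
Let $K$ be a core and let $C\supset K$ be compact.
\begin{enumerate}[(i)]
\item For $r\in\Gamma(K)$, there is an $x$ supported in a block system missing $K$ with $x^{-1}r\in\Gamma(C)$. The same holds with $rx^{-1}$ in place of $x^{-1}r$.
\item If $A$ and $A'$ are disjoint block systems missing $K$, then some homeomorphism with compact support missing $K\cup A'$ moves $A$ off $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a compactly supported $x$ which agrees with $r$ on $C$. It fixes $K$, so its support can be pushed into the interiors of the tails. Each of these interiors has one end, and so is exhausted by blocks. For the second statement, apply the first to $r^{-1}$.

For (ii), recall that tails have infinite genus. For each block of $A$, choose a block of the same genus in the same tail, missing $A\cup A'\cup C$ and the other chosen blocks. Removing $A'$ does not disconnect any tail, so the change of coordinates principle gives the homeomorphism.
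\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{dickmann} and (D3), it suffices to show that each $f\in\Pcc S$ is a commutator when $S$ is a Disk with Handles. Put $K_0=\emptyset$ and $r_0=f$, and let $K_1$ be any core. At the start of stage $n\geq1$ we have cores $K_{n-1}\subset K_n$ and an element $r_{n-1}\in\Gamma(K_{n-1})$. If $n\ge2$, we also have an element $z_{n-1}$ supported in a block system $L_{n-1}$ which misses a core $K'_{n-1}$. We use Lemma \ref{blocks} to make the following choices.

\begin{enumerate}
\item Choose $x_n$, supported in a block system $A_n$ missing $K_{n-1}$, so that $\Gamma(K_n)$ contains $x_n^{-1}r_{n-1}$ if $n$ is odd and $r_{n-1}x_n^{-1}$ if $n$ is even.

\item Choose $w_{n-1}$, with compact support missing $K'_{n-1}$, so that $A'_n=w_{n-1}(L_{n-1})$ misses $K_n\cup A_n$. Put $y_n=w_{n-1}z_{n-1}^{-1}w_{n-1}^{-1}$, which is supported in $A_n'$. For $n=1$, take $y_1=1$ and $A_1'=\emptyset$ instead. Set $r_n=(x_ny_n)^{-1}r_{n-1}$ for odd $n$ and $r_n=r_{n-1}(x_ny_n)^{-1}$ for even $n$. Then $r_n\in\Gamma(K_n)$.

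\item Choose a core $K_n'\supset K_n$ which, if $n\geq2$, also contains $K'_{n-1}$ and
\[R_{n-1}=L_{n-1}\cup A_n'\cup\operatorname{supp}w_{n-1}.\]
Choose $u_n$, with compact support missing $K_{n-1}\cup A_n'$, so that $L_n=u_n(A_n)$ misses $K_n'$. Put $z_n=u_nx_nu_n^{-1}$.

\item Choose a core $K_{n+1}$ containing $K'_n$, the $n$-th term of a fixed compact exhaustion, and
\[P_n=A_n\cup A_n'\cup\operatorname{supp}u_n.\]
\end{enumerate}

We have $P_n\subset K_{n+1}\setminus K_{n-1}$, so the $P_n$ of a given parity are disjoint and locally finite. Hence
\[
h=\prod_{n\text{ odd}}x_ny_n,\quad g=\prod_{n\text{ even}}x_ny_n,\quad
u=\prod_{n\text{ odd}}u_n,\quad u'=\prod_{n\text{ even}}u_n
\]
are elements of $\Pcc S$. Since $r_n\to1$, we have $f=hg$. Since $u_n$ commutes with $y_n$,
\[
h':=uhu^{-1}=\prod_{n\text{ odd}}z_ny_n,\qquad g':=u'gu'^{-1}=\prod_{n\text{ even}}z_ny_n .
\]

The sets $R_n\subset K'_{n+1}\setminus K_n'$ are disjoint and locally finite, and $R_n$ supports $z_n$, $y_{n+1}$ and $w_n$. For odd $n$, the parts of $h'$ and $g'^{-1}$ in $R_n$ are $z_n$ and $w_nz_nw_n^{-1}$. For even $n$, they are $w_nz_n^{-1}w_n^{-1}$ and $z_n^{-1}$. So
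\[w=\prod_{n\text{ odd}}w_n\prod_{n\text{ even}}w_n^{-1}\in\Pcc S\]
satisfies $wh'w^{-1}=g'^{-1}$. With $c=u'^{-1}wu$ we get $g=ch^{-1}c^{-1}$, and so $f=[h,c]$.
\end{proof}

\subsection{Acyclicity}

The next lemma lets us lift homology classes to a complex without knowing that it is highly connected.

\begin{lemma}\label{section}
Let a group $G$ act on a simplicial set $X$ whose simplices are determined by their sequences of vertices. Suppose that for each finite $F\subset G$ there are vertices $v_0,\dots,v_k$ such that $(f_0v_0,\dots,f_kv_k)$ is a simplex for all $f_0,\dots,f_k\in F$. Then $H_k(X\hq G)\to H_k(G)$ is surjective, with coefficients in any $G$-module.
\end{lemma}

\begin{proof}
Model $EG$ by the semisimplicial set of tuples $(g_0,\dots,g_m)$. A given class is carried by a finite subcomplex $Y\subset BG$ of dimension at most $k$. Let $\widetilde Y\subset EG$ be its preimage. The ratios $g_a^{-1}g_b$ occurring in simplices of $\widetilde Y$ form a finite set $F$. Send the barycenter of $(g_0,\dots,g_m)$ to $g_0v_m$. A flag of faces of this simplex is sent to a face of some $g_0(f_0v_0,\dots,f_kv_k)$. We thus obtain an equivariant map from the barycentric subdivision of $\widetilde Y$ to $|X|$, which is a section of $X\hq G\to BG$ over $Y$.
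\end{proof}

\begin{proposition}\label{acyclic}
Any countable direct product $G$ of mapping class groups of monsters is acyclic.
\end{proposition}

\begin{proof}
Fix $k\ge1$, and assume that $H_q$ vanishes for $0<q<k$ for all such products. We show that $H_k(G)=0$. Each construction below is described in one monster $V$, and is to be carried out in all of the factors at once.

Use the model of Construction \ref{model}. For a tube $\tau$, let $T_\tau$ be the subsurface formed by $\tau$ and the two rectangles $[n-\frac13,n+\frac13]\times[0,2]$ around its feet. Cutting off $T_\tau$ has the effect of omitting $\tau$ from the model.

\emph{Step 1: interpolation.} Let $f$ be a homeomorphism of $V$ and let $C$ be compact. For every compact $T$ outside a sufficiently large compact set, some compactly supported homeomorphism is the identity on $C$ and equals $f$ on $T$. Indeed, by (D3) there is a compactly supported $c$ which agrees with $f$ on $C$. If $f(T)$ misses the support of $c$, then any compactly supported map agreeing with $c^{-1}f$ on $C\cup T$ will do.

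Let $F\subset G$ be finite. Using the previous paragraph, inductively choose a compact exhaustion $C_n$, tubes $\tau_n$, and maps $g_{n,f}$ for $f\in F$ such that $g_{n,f}=f$ on $T_{\tau_n}$, and such that $T_{\tau_n}$ and the supports of the $g_{n,f}$ lie in $C_{n+1}\setminus C_n$. We can prescribe the type of each $\tau_n$. Give the $\tau_n$ colors in $\{0,\dots,k+1\}$, and arrange that each color occurs infinitely often with each type.

For nonempty $J\subset\{0,\dots,k\}$, cut off all the $T_\tau$ with color in $J$. What remains is a monster, since it contains the tubes of color $k+1$. Let $G_J\le G$ be the product of the mapping class groups of these smaller monsters, and write $G_j$ for $G_{\{j\}}$. By Lemma \ref{cutting}, $G_J=\bigcap_{j\in J}G_j$.

Let $f_0,\dots,f_k\in F$, and write $j(n)$ for the color of $\tau_n$. The product $\prod_ng_{n,f_{j(n)}}$ agrees with $f_j$ on every $T_\tau$ of color $j$. Hence
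\begin{equation}\label{cosets}
f_0G_0\cap\dots\cap f_kG_k\ne\emptyset .
\end{equation}

\emph{Step 2: reduction to the $G_j$.} Given a class $\xi\in H_k(G)$, apply Step 1 to the finite set $F$ which the proof of Lemma \ref{section} associates with $\xi$. Let $X$ be the ordered simplicial complex with simplices $(gG_{j_0},\dots,gG_{j_m})$, where $g\in G$ and $j_0<\dots<j_m$. By \eqref{cosets}, that proof lifts $\xi$ to $H_k(X\hq G)$. The quotient $X/G$ is a $k$-simplex, and the isotropy spectral sequence has
\[E^1_{m,q}=\bigoplus_{|J|=m+1}H_q(G_J).\]
The rows $0<q<k$ vanish by induction, and the row $q=0$ computes the homology of a simplex. So $\xi$ is a sum of classes coming from the groups $H_k(G_j)$.

\emph{Step 3: infinite repetition.} It remains to show that the inclusion $\iota\colon G_j\to G$ is zero on $H_k$. In each half-plane, remove the rectangles of color $j$ and then an open collar of the boundary of what is left. This leaves a smaller half-plane $R$. The group $G_j$ is supported in the union $V'$ of these regions and their tubes.

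The complement of $R$ is a strip. Cut it at $x=0$ into two halves, which contain the negative and the positive feet of color $j$, respectively. Apply (H) to $R$ and to the two halves. We can thereby change coordinates so that $R=[-\frac13,\frac13]\times[1,\infty)$, and so that the tubes of color $j$ are exactly the translates of the tubes of $V'$ by the vectors $(m,0)$ with $m\in\Z\setminus\{0\}$. The required bijections exist because color $j$ occurs infinitely often with each type.

Let $t$ be translation by $(1,0)$ in every half-plane, tapered to the identity near the boundary. The subsurfaces $t^m(V')$ are disjoint and locally finite, so
\[\sigma(g)=\prod_{m\ge0}t^mgt^{-m}\]
defines a homomorphism $G_j\to G$. It is the product of the commuting homomorphisms $\iota$ and $t\sigma t^{-1}$. By induction and the K\"unneth formula, $H_k(G_j\times G_j)=H_k(G_j)\oplus H_k(G_j)$. Therefore $\sigma_*=\iota_*+\sigma_*$ on $H_k$, and $\iota_*=0$.
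\end{proof}

\subsection{Flux Maps}

For the rest of this section, $S$ is a Disk with Handles and $G=\PMap(S)$. Fix a decomposition as in Lemma \ref{tree}. For $i\in I$, let $\alpha_i$ be the frontier of $U_i$. It consists of a finite number $b_i\ge1$ of arcs.

\begin{definition}
An \emph{$i$-cut} is a union $\gamma$ of $b_i$ disjoint arcs, joining the same pairs of points as the arcs of $\alpha_i$, which is the frontier of a closed and possibly disconnected subsurface $U(\gamma)$ with $U(\gamma)\cap\partial S=U_i\cap\partial S$.

Suppose two $i$-cuts meet only at their endpoints and $U(\gamma')\subset U(\gamma)$. The \emph{layer} between them is $W(\gamma,\gamma')=\overline{U(\gamma)\setminus U(\gamma')}$. We write $\gamma<\gamma'$ if the layer is connected and is not a disk.
\end{definition}

Layers are compact, because every end of $S$ is a limit of boundary points. A layer has $b_i$ boundary circles, each formed by one arc of $\gamma$ and one of $\gamma'$. So if $\gamma<\gamma'$, the layer is an object of $\cM_{b_i}$, with the vertical sides of the squares collapsed. To $\gamma=\gamma'$ we assign the unit object. The isotopy classes of $i$-cuts form a poset $\cP_i$ on which $G$ acts.

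\begin{lemma}\label{push}
Let $C\subset S$ be compact with $C\cap U_i\cap\partial S\subset\partial\alpha_i$. There is an $i$-cut $\gamma>\alpha_i$ such that $U(\gamma)$ is connected, $U(\gamma)\cap C\subset\partial\alpha_i$, and $\beta<\gamma$ for every $i$-cut $\beta\subset C$. In particular, $\cP_i$ is directed.
\end{lemma}

\begin{proof}
As a tail, $U_i$ consists of disks $D_a$ joined by tubes, with one disk for each arc $a$ of $\alpha_i$. In $D_a$, choose an arc with the same endpoints as $a$ which runs very close to the rest of the boundary circle. We can assume that $C\cap U_i$ lies in the resulting bigons and their tubes, and meets the new arcs only at endpoints. After adding fingers, every tube has both feet or neither foot in the bigons. The new arcs then form an $i$-cut $\gamma'$.

Repeat this to get a cut $\gamma$ beyond $\gamma'$, taking in enough tubes that $W(\gamma',\gamma)$ is connected and has positive genus. Only finitely many tubes were used, so $U(\gamma')$ and $U(\gamma)$ are connected.

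Let $\beta$ be $\alpha_i$ or an $i$-cut in $C$. Then $U(\gamma')$ lies on one side of $\beta$, and its intersection with $\partial S$ shows that this side is $U(\beta)$. Every component of $W(\beta,\gamma')$ contains an arc of $\gamma'$. So $W(\beta,\gamma)$ is connected and has positive genus.
\end{proof}

A chain of cuts $\gamma^0\le\dots\le\gamma^k$ determines a stack of $k$ layers. Omitting a cut merges two adjacent layers or discards an outer one, and repeating a cut inserts a unit. These are the simplicial operators of the bar construction of $\cM_{b_i}$. By Lemma \ref{cutting}, the action groupoid of $G$ on the $k$-chains of $\cP_i$ is equivalent to the groupoid of actual chains of cuts and isotopy classes of homeomorphisms between them. Keeping only the layers therefore gives a map $|\cP_i|\hq G\to B\cM_{b_i}$. A directed poset is contractible, so we obtain the \emph{flux map}
\[\Phi_i\colon BG\simeq|\cP_i|\hq G\longrightarrow B\cM_{b_i}\simeq\MM .\]

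\subsection{The Homology for a Disk with Handles}

We now move all of the cuts at once. Consider families $(\gamma_i^0\le\dots\le\gamma_i^k)_{i\in I}$ of chains of $i$-cuts, and write $U(\gamma_0^m)=S$ for the root. Call a family \emph{admissible} if the following hold.
\begin{enumerate}[(a)]
\item The subsurfaces $U(\gamma_i^0)$ form a locally finite family.
\item As $j$ runs over the children of any vertex $i$, the $U(\gamma_j^0)$ are pairwise disjoint and lie in $U(\gamma_i^k)\setminus\gamma_i^k$.
\item The closure of their complement in $U(\gamma_i^k)$, called the \emph{$i$-th piece}, is a monster.
\end{enumerate}
The boundary of the $i$-th piece is obtained from $\partial V_i$ by replacing arcs with other arcs having the same endpoints. So (a) and (b) already imply that it has no compact component.

Gluing a locally finite family of disjoint layers to a piece does not change its space of ends. Hence faces of admissible families are admissible. The isotopy classes of admissible families thus form a $G$-invariant simplicial subset $X$ of the product of the nerves of the $\cP_i$.

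\begin{lemma}\label{quotient}
The map $X\hq G\to B(\prod_I\cM_{b_i})$ which records the layers is acyclic.
\end{lemma}

\begin{proof}
It suffices to show that each $X_k\hq G\to\prod_I\cM_{b_i}^k$ is a bijection on components and is acyclic on each component.

Every choice of layers occurs. Indeed, gluing a stack of layers to $V_i$ along $\alpha_i$ gives a monster, which is homeomorphic to $V_i$ relative to the boundary by Lemma \ref{extend}. So any stack can be placed inside $V_i$ with $\gamma_i^0=\alpha_i$.

Suppose two admissible families have isomorphic layers. Take the identity on $\partial S$ and choose homeomorphisms between corresponding arcs. These extend over the layers by the classification of compact surfaces, and over the pieces by Lemma \ref{extend}. By local finiteness the result is a homeomorphism of $S$. So the two families lie in the same orbit.

Finally, by Lemma \ref{cutting}, the stabilizer of a family is the product of the mapping class groups of its layers and its pieces. The map on stabilizers is the projection which forgets the pieces. Its kernel is acyclic by Proposition \ref{acyclic}.
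\end{proof}

\begin{lemma}\label{sparse}
The action of $G$ on $X$ satisfies the hypothesis of Lemma \ref{section} for every $k$.
\end{lemma}

\begin{proof}
Represent $F$ by homeomorphisms, and assume it contains the identity. Number $I$ so that parents precede their children. Choose $i$-cuts $\gamma_i^m$ for $0\le m\le k$, in the lexicographic order of $(i,m)$. At each step apply Lemma \ref{push}, where $C$ is the union of the sets $f^{-1}f'(\gamma)$ for $f,f'\in F$ and $\gamma$ an earlier cut. No earlier cut belongs to a descendant of $i$, so $C$ satisfies the hypothesis of that lemma.

Let $f_0,\dots,f_k\in F$ and put $\delta_i^m=f_m(\gamma_i^m)$. By construction $\delta_i^0<\dots<\delta_i^k$. We claim that this family is admissible. Condition (a) holds because $U(\delta_i^0)\subset f_0(U_i)$. If $i$ precedes $j$, then $U(\delta_j^0)$ is connected and misses every $\delta_i^m$. So it lies on the side of $\delta_i^m$ which contains $U_j\cap\partial S$, and (b) follows.

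For (c), let $V_i^+$ be the union of $V_i$ and the layers $W(\alpha_j,\gamma_j^0)$ for the children $j$ of $i$. This is a monster. The root piece is $f_0(V_0^+)$. For $i\in I$, the $i$-th piece is obtained from $f_0(V_i^+)$ by cutting off the compact layer $W(f_0(\alpha_i),\delta_i^k)$. It therefore has exactly one noncompact component, which has one end and infinite genus. It has no compact component, since its boundary has none. So it is a monster.

Taking every $f_m$ to be the identity shows that the $v_m=(\gamma_i^m)_{i\in I}$ are vertices of $X$. The claim shows that they have the required property.
\end{proof}

\begin{proposition}\label{disk}
The map $\Phi=(\Phi_i)\colon BG\to\prod_I\MM$ is acyclic.
\end{proposition}

\begin{proof}
The composite
\[X\hq G\longrightarrow BG\xrightarrow{\ \Phi\ }\prod_IB\cM_{b_i}\]
records the layers in each coordinate. So it is homotopic to the map of Lemma \ref{quotient} followed by the equivalence of Theorem C, and it is acyclic. Fix a local coefficient system on the target. The first map is then injective on homology. It is surjective by Lemmas \ref{section} and \ref{sparse}. Hence both maps induce isomorphisms.
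\end{proof}

\section{Extending Results}\label{extending}

\subsection{Attaching Bands}

A \emph{band} is a square attached along two opposite sides to the boundary of a surface, compatibly with the orientation.

\begin{lemma}\label{bands}
Let $S$ be as in Theorem B with $p=0$, and let $S'$ be obtained by attaching finitely many bands. Then $\PMap(S)\to\PMap(S')$ induces an isomorphism on homology with coefficients in any module on which $\PMap_c(S')$ acts trivially.
\end{lemma}

\begin{proof}
Using cores of the summands, exhaust $S$ by compact connected subsurfaces $S_n$ which contain the attaching intervals and whose frontiers are arc systems. Let $S_n'$ be $S_n$ with the bands attached. By Lemma \ref{cutting}, the groups $\PMap_c(S)$ and $\PMap_c(S')$ are the increasing unions of the $\Map(S_n)$ and the $\Map(S_n')$. So $\PMap_c(S)\to\PMap_c(S')$ is a homology isomorphism by Harer stability. By the Lyndon--Hochschild--Serre spectral sequence, it now suffices to show that
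\[\PMap(S)/\PMap_c(S)\to\PMap(S')/\PMap_c(S')\]
is an isomorphism.

Let $\beta$ be the union of the cocores of the bands. By Lemma \ref{cutting}, $\PMap(S)$ is the stabilizer of $\beta$ in $\PMap(S')$. For $f\in\PMap(S')$ and large $n$, both $\beta$ and $f(\beta)$ are nonseparating systems in $S_n'$ with the same endpoints. So they differ by an element of $\Map(S'_n)$, which proves surjectivity. An element of $\Map(S_n')$ which stabilizes $\beta$ lies in $\Map(S_n)$, which proves injectivity.
\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
Write $Z=\prod_I\MM$, so that $\pi_1Z=\Z^I$. The compactly supported mapping class group of an infinite genus surface is perfect, since this holds for compact surfaces of genus at least three \cite[Section 5.1]{FM}. So Lemma \ref{bands} applies to all coefficients pulled back from $Z$.

First suppose $p=0$. Regard each compact boundary component as the result of a connected sum with a compact disk. Then $S$ consists of finitely many disks joined by tubes, where we count the necks of the connected sums as tubes. Join these disks by bands in the pattern of a tree. This gives a Disk with Handles $S'$ with the same ends. By Lemma \ref{bands} and Proposition \ref{disk}, the composite $B\PMap(S)\to B\PMap(S')\to Z$ is acyclic.

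For general $p$, let $\bar S$ be $S$ with the punctures filled in, and let $\hat S$ be $S$ with the punctures replaced by boundary circles. Cutting $\hat S$ along $p$ disjoint arcs from the new circles to $\partial\bar S$ gives a copy of $\bar S$. So $\hat S$ is obtained from that copy by attaching bands. Capping the circles gives a left inverse of the resulting map $\PMap(\bar S)\to\PMap(\hat S)$. By Lemma \ref{bands} and the case $p=0$, the composite
\begin{equation}\label{fiber}
B\PMap(\hat S)\to B\PMap(S)\to B\PMap(\bar S)\to Z
\end{equation}
is acyclic. The twists about the new circles give a central extension
\[1\to\Z^p\to\PMap(\hat S)\to\PMap(S)\to1.\]
It is classified by a map $B\PMap(S)\to(\CP)^p$ with homotopy fiber $B\PMap(\hat S)$. We thus have a map $B\PMap(S)\to(\CP)^p\times Z$ over $(\CP)^p$. On fibers it is \eqref{fiber}, so it is acyclic.

The induced surjection $\PMap(S)\to\Z^I$ has perfect kernel, so this kernel is the commutator subgroup. By Theorem \ref{dickmann} and (D3), the commutator subgroup is $\Pcc S$. Pulling back to the universal cover of the target gives the second acyclic map.
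\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{homotopy}, the space $\prod_I\widetilde\MM$ is $2$-connected with $\pi_3=\Z^I$. The Hurewicz and K\"unneth theorems give (ii).

If either group in (i) is acyclic, then it is perfect, and by (D3) it equals $\Pcc S$. So $S$ is as in Theorem B by Theorem \ref{dickmann}, and (ii) forces $p=0$ and $I=\emptyset$. These are exactly the stated surfaces, and for them both targets in Theorem B are points.

The rational cohomology of a connected loop space of finite type is free graded-commutative on the dual of its rational homotopy. This gives (iii).

Finally, $L$ is the interior of a monster $V$, and $\PMap_c(L)$ is the union of the mapping class groups of the blocks of $V$. So the inclusion in (iv) factors through the acyclic group $\Map(V)$.
\end{proof}

\end{document}
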